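\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Massive modular invariance and particles]{Massive modular invariance, particles, and L\"uscher's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study modular invariant torus partition functions with a discrete spectrum and a gap. These properties alone force the spectrum below the two-particle threshold to consist of relativistic particles, and the logarithm of the partition function to be asymptotic to a sum of massive Kronecker--Eisenstein series. They also give a non-perturbative proof, in two dimensions, of L\"uscher's exponential rate for the finite-size shift of the lightest mass. His constant $\frac{\sqrt3}{2}$ arises as the lowest height in the modular fundamental domain.
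\end{abstract}
\maketitle

\section{Introduction and statement of results}

Modular invariance strongly constrains the spectrum of a conformal field theory \cite{Ca,HKS}. Away from criticality the torus partition function also depends on the area, and so becomes a one-parameter family of modular invariant functions. For free fields such families were computed in statistical mechanics \cite{SI} and for strings in plane waves \cite{Ta}. Berg, Bringmann, and Gannon \cite{BBG} wrote their logarithms as massive Kronecker--Eisenstein series. With $\tau=\tau_1+i\tau_2$, the untwisted series is
\begin{equation}\label{KE}
\mathcal E_{1,\mu}(0;\tau)=2\sqrt{\mu\tau_2}\sum_{(r,\ell)\in\Z^2\setminus\{(0,0)\}}
\frac{K_1\big(2\pi\sqrt{\mu/\tau_2}\,|r\tau+\ell|\big)}{|r\tau+\ell|}.
\end{equation}
They asked how special these deformations are, and whether they belong to a general theory. Further examples appear in \cite{BP,DMW}, but, as noted in \cite{DMW}, a general theory of modularity for massive field theories has been missing.

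In this paper we show that \eqref{KE} is universal. We assume nothing about fields, locality, or the strength of the interaction. Throughout, $P_L:=\frac{2\pi}{L}\Z$.

\begin{definition}\label{def}
A \emph{massive partition function} is a complex-valued function $Z$ on the set of lattices $\Lambda\subset\C$ with the following properties.
\begin{itemize}
\item[(i)] We have $Z(e^{i\theta}\Lambda)=Z(\Lambda)$ for all $\theta\in\R$.
\item[(ii)] For each $L>0$ there are energies $E_0(L)\le E_1(L)\le\cdots$ and momenta $p_j(L)\in P_L$ such that, with absolute convergence for all $x\in\R$ and $\beta>0$,
\[
Z(L;x,\beta):=Z\big(L\Z+(x+i\beta)\Z\big)=\sum_{j\ge0}e^{-\beta E_j(L)+ip_j(L)x}.
\]
\item[(iii)] The \emph{gap} $m:=\liminf_{L\to\infty}\big(E_1(L)-E_0(L)\big)$ is positive and finite.
\end{itemize}
\end{definition}

Put $\tau=(x+i\beta)/L$ and $A=L\beta$. Then (i) says that $Z$ is an $\mathrm{SL}_2(\Z)$-invariant function of $\tau$ for each fixed area $A$. We call $\Delta_j(L):=E_j(L)-E_0(L)$, for $j\ge1$, the \emph{levels} of $Z$. Our first result is that particles exist and obey the relativistic dispersion relation.

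\begin{theorem}\label{particles}
Let $Z$ be a massive partition function. There is a finite or infinite sequence of masses
\[
m=m_1\le m_2\le\cdots<2m,
\]
with no accumulation point below $2m$, for which the following holds. Put $\omega_k(p):=\sqrt{p^2+m_k^2}$, let $L\to\infty$ along any sequence, and let $p_L\in P_L$. If $p_L\to p\in\R$, then
\[
\sum_{j\ge1,\ p_j(L)=p_L}\varphi(\Delta_j(L))\longrightarrow\sum_k\varphi(\omega_k(p))
\]
for every continuous $\varphi$ with compact support in $\big({-\infty},\sqrt{p^2+4m^2}\big)$. If $|p_L|\to\infty$, then the lowest level of momentum $p_L$ tends to infinity.
\end{theorem}

In particular, the square root in the product formulas of \cite{BBG,SI,Ta} is forced by modularity, in the following sense.

\begin{corollary}\label{converse}
Let $E_0:\R^+\to\R$ and $u:\R\to\R^+$ be any functions with $\inf u>0$ and $\sum_{p\in P_L}e^{-\beta u(p)}<\infty$ for all $L,\beta>0$. Suppose that
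\[
Z(L;x,\beta)=e^{-\beta E_0(L)}\prod_{p\in P_L}\big(1-e^{-\beta u(p)+ipx}\big)^{-1}
\]
is $\mathrm{SL}_2(\Z)$-invariant for each fixed area. Then there are $m>0$ and $\eps\in\R$ with $u(p)=\sqrt{p^2+m^2}$ and $Z=\exp\big({-\eps A}+\frac12\mathcal E_{1,m^2A/4\pi^2}(0;\tau)\big)$.
\end{corollary}

For general $Z$, a formula of this shape holds up to exponentially small errors.

\begin{theorem}\label{universal}
Let $Z$ be a massive partition function. There is $\eps\in\R$ such that, for all $M<2m$ and $\delta>0$, as $L\to\infty$,
\begin{equation}\label{casimir}
E_0(L)=\eps L-\sum_{m_k<M}\frac{m_k}{\pi}K_1(m_kL)+O\big(e^{-ML}\big).
\end{equation}
Moreover, uniformly for $|\tau_1|\le\frac12$ and $|\tau|\ge1$, a logarithm of $Z(L\Z+L\tau\Z)$ equals
\begin{equation}\label{logZ}
-\eps A+\frac12\sum_{m_k<M}\mathcal E_{1,\frac{m_k^2A}{4\pi^2}}(0;\tau)
+O\Big(Ae^{-ML}+e^{-(m-\delta)\left(\tau_2+\frac{\sqrt3}{2}\right)L}\Big).
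\end{equation}
\end{theorem}

L\"uscher \cite{Lu} showed, to all orders of perturbation theory, that the lightest mass in a box of size $L$ approaches its limit at least as fast as $e^{-\frac{\sqrt3}{2}mL}$; see \cite{KM} for two dimensions. We obtain this rate from Definition \ref{def}.

\begin{theorem}\label{luscher}
In Theorem \ref{particles}, let $p_L\to p$ with $\omega_k(p)<2m$. Let $s$ be the multiplicity of the mass $m_k$, and let $\Delta^{(1)},\dots,\Delta^{(s)}$ be the levels of momentum $p_L$ that tend to $\omega_k(p)$. Put $\kappa:=\frac{\sqrt3}{2}(2m-\omega_k(p))$. Then
\[
\Big|\sum_{i=1}^s\big(\Delta^{(i)}-\omega_k(p_L)\big)\Big|+\sum_{i=1}^s\big(\Delta^{(i)}-\omega_k(p_L)\big)^2\le e^{-\kappa L+o(L)}.
\]
In particular, if the lightest mass is simple, then the lowest level $m(L)$ of momentum zero satisfies
\[
|m(L)-m|\le e^{-\frac{\sqrt3}{2}mL+o(L)}.
\]
\end{theorem}

Finally, the vacuum energy determines the smoothed spectrum at all energies.

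\begin{theorem}\label{weyl}
Let $Z$ be a massive partition function. There is a distribution $\rho$ supported in $[m,\infty)$, depending only on the function $E_0$, such that for all $\varphi\in C_c^\infty(\R)$ and $N>0$,
\[
\sum_{j\ge1}\varphi(\Delta_j(L))=\sum_{n\ge1}\frac{L^n}{n!}\langle\rho^{*n},\varphi\rangle+O\big(L^{-N}\big).
\]
If $\varphi$ is supported below $2m$, then $\langle\rho,\varphi\rangle=\sum_k\int\varphi(\omega_k(p))\frac{dp}{2\pi}$. For $n\ge1$ and $nm<E<(n+1)m$, the number of levels up to $E$ is asymptotic to
\[
\frac1{n!}\Big(\frac{L}{2\pi}\Big)^n\sum_{k_1,\dots,k_n}\operatorname{vol}\big\{q\in\R^n:\ \omega_{k_1}(q_1)+\dots+\omega_{k_n}(q_n)\le E\big\}.
\]
\end{theorem}

The last expression is the count for the Fock space built on the particles of Theorem \ref{particles}. To leading order in $L$, those particles therefore account for all states of bounded energy.

In Section \ref{vacuum} we give examples and bound the vacuum energy. In Section \ref{sec:particles} we show that the zero-momentum part of $Z$ is nearly independent of $L$; the masses then appear because a limit of counting measures is a counting measure. In Section \ref{hexagonal} we improve the error by repeatedly changing the spatial cycle of the torus. The improvement stops at $\tau=e^{\pi i/3}$, which produces the constant $\frac{\sqrt3}{2}$. Section \ref{compare} discusses earlier work, and Appendix \ref{app} contains two lemmas on Laplace transforms.

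\section{The vacuum energy}\label{vacuum}

\subsection{Examples}
For $a,\beta>0$ and $r=\sqrt{y^2+\beta^2}$ we have (see \cite[p.~16]{Ba})
\begin{equation}\label{bessel}
\int_\R e^{-\beta\sqrt{p^2+a^2}+ipy}\,\frac{dp}{2\pi}=\frac{a\beta}{\pi r}K_1(ar).
\end{equation}
Write $v:=x+i\beta$, $\Lambda:=L\Z+v\Z$, and $F_a(w):=\frac{Aa}{\pi|w|}K_1(a|w|)$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{p\in P_L}e^{-\beta\sqrt{p^2+a^2}+ipx}=\sum_{\ell\in\Z}F_a(v+\ell L).
\end{equation}
The series \eqref{KE} with $\mu=a^2A/4\pi^2$ is $\sum_{w\in\Lambda\setminus\{0\}}F_a(w)$. Summing it row by row yields
\begin{equation}\label{free}
\frac12\mathcal E_{1,\frac{a^2A}{4\pi^2}}(0;\tau)=\sum_{\ell\ge1}F_a(\ell L)+\sum_{n\ge1}\frac1n\sum_{p\in P_L}e^{-n\beta\sqrt{p^2+a^2}+inpx},
\end{equation}
as in \cite{BBG}. The exponential of \eqref{free} is thus a massive partition function with gap $a$, namely that of a free boson.

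Products of massive partition functions are again massive partition functions. For interacting theories, (i) and (ii) express the torus case of Segal's axioms, which hold for the $P(\phi)_2$ models \cite{Li,Pi}. Condition (iii) is then a hypothesis on the phase.

\subsection{Changing the spatial cycle}
From now on $Z$ is a massive partition function. Rotating the basis $(v,-L)$ of $\Lambda$ so that $v$ becomes positive gives
\begin{equation}\label{S}
Z(L;x,\beta)=Z\Big(r;-\frac{Lx}{r},h\Big),\qquad r:=|v|,\quad h:=\frac{L\beta}{r}.
\end{equation}
In particular, $Z(L,\beta):=Z(L;0,\beta)$ is symmetric in $L$ and $\beta$. The first part of the following proof is the classical argument of \cite{Gu,GRS}. The second part uses tori that are not rectangular.

\begin{lemma}\label{thirdlaw}
The limit $\eps:=\lim_{L\to\infty}E_0(L)/L$ is finite. The function $f(L):=\eps L-E_0(L)$ is non-negative, convex, and non-increasing, and it tends to $0$.
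\end{lemma}

\begin{proof}
By (ii), $\log Z(L,\beta)$ is convex in $\beta$, and $\beta^{-1}\log Z(L,\beta)$ decreases to $-E_0(L)$ as $\beta\to\infty$. By symmetry, $-E_0(L)$ is convex and $-E_0(L)/L$ is non-increasing. A convex function lies above a line, so $\eps$ is finite. Thus $f$ is convex and $f(L)/L$ decreases to $0$. Hence $f$ decreases to some $a\ge0$. Multiplying $Z$ by $e^{\eps A}$, \emph{we assume from now on that $\eps=0$}.

It remains to show that $a=0$. Fix a large $s$, and put $Y_L(\beta):=e^{-\beta f(L)}Z(L;s,\beta)$. By (ii), this extends holomorphically to $\operatorname{Re}\beta>0$. On $\operatorname{Re}\beta\ge\sqrt s$ we have
\[
|Y_L(\beta)|\le Z(L,\sqrt s)=Z(\sqrt s,L)=e^{Lf(\sqrt s)+o(L)}.
\]
For real $\beta$ we use \eqref{S}, with $r=\sqrt{s^2+\beta^2}\ge s$. Relative to the ground state, the other terms on the right of \eqref{S} contribute at most $e^{-m(h-1)/2}Z(r,1)$. Therefore, locally uniformly in $\beta>0$,
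\[
\lim_{L\to\infty}\frac1L\log|Y_L(\beta)|=\frac{\beta}{r}f(r).
\]

Write $\beta=\sqrt s+sz$, and let $\varpi(z)$ be the harmonic measure of $[1,2]$ in the domain $\{\operatorname{Re}z>0\}\setminus[1,2]$. Apply the two-constants theorem \cite[Section 4.3]{Ra} to $Y_L$ at a real point $z=T>2$. Letting $L\to\infty$ and then $s\to\infty$ gives
\[
\frac{aT}{\sqrt{1+T^2}}\le(1-\varpi(T))\,a+\varpi(T)\frac{2a}{\sqrt5}.
\]
If $a>0$, then this implies that $\varpi(T)=O(T^{-2})$. But $\varpi(1/z)$ is positive and harmonic in the disc $|z-\frac14|<\frac14$, so Harnack's inequality gives $\varpi(T)\ge c/T$ for some $c>0$ and all large $T$. Hence $a=0$.
\end{proof}

\subsection{Exponential bounds}
Define
\[
R(L;x,\beta):=\sum_{j\ge1}e^{-\beta\Delta_j(L)+ip_j(L)x},\qquad R(L,\beta):=R(L;0,\beta).
\]
The symmetry of $Z(L,\beta)$ becomes
\begin{equation}\label{nelson}
\beta f(L)+\log\big(1+R(L,\beta)\big)=Lf(\beta)+\log\big(1+R(\beta,L)\big).
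\end{equation}

\begin{proposition}\label{apriori}
For every $\gamma\in(0,m)$ there is $B>0$ such that, for all large $L$,
\[
f(L)\le e^{-\gamma L},\qquad R(L,\beta)\le e^{-\gamma\beta}\quad(\beta\ge B\log L).
\]
Moreover, $p_0(L)=0$ for all large $L$.
\end{proposition}

\begin{proof}
Fix $\gamma<\gamma_1<\gamma_2<m$ and $0<\delta<\frac12(\gamma_2-\gamma_1)$. By Lemma \ref{thirdlaw}, there is $\beta_0$ with $f(\beta_0)<\delta$. For large $L$ we then have $R(L,\beta_0)\le Z(\beta_0,L)\le e^{\delta L}$ and $\Delta_1(L)\ge\gamma_2$, so that
\begin{equation}\label{crude}
R(L,\beta)\le e^{\delta L-\gamma_2(\beta-\beta_0)}\qquad(\beta\ge\beta_0).
\end{equation}
Take $L=2\beta$ in \eqref{nelson}. Since $f(2\beta)\le f(\beta)$, we get $\beta f(\beta)\le R(2\beta,\beta)$. Thus $f(\beta)\le e^{-\gamma_1\beta}$ for large $\beta$.

Next put $B:=2/(\gamma_1-\gamma)$ and $t:=B\log L$. By \eqref{nelson} and \eqref{crude},
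\[
\log(1+R(L,t))\le Lf(t)+R(t,L)=o(e^{-\gamma t}).
\]
This proves the bound on $R$ at $\beta=t$, and the gap extends it to all $\beta\ge t$.

Finally, let $|x|\le L/2$ and $\beta=\sqrt{L^2-x^2}$. Then \eqref{S} reads $Z(L;x,\beta)=Z(L;-x,\beta)$, whence $|\sin(p_0(L)x)|\le R(L,\beta)<1$. As $p_0(L)\in P_L$, this forces $p_0(L)=0$.
\end{proof}

We record two consequences. Comparing with $\beta=B\log L$ gives, for every $M>0$,
\begin{equation}\label{tail}
\sum_{\Delta_j(L)\ge M}e^{-\beta\Delta_j(L)}\le L^{BM}e^{-M\beta}\qquad(\beta\ge B\log L).
\end{equation}
Secondly, any sufficiently long primitive vector $w\in\Lambda$ may serve as the spatial cycle, so that
\begin{equation}\label{channel}
Z(\Lambda)=e^{F(w)}(1+R_w),\qquad F(w):=\frac{A}{|w|}f(|w|),\qquad|R_w|\le R\Big(|w|,\frac{A}{|w|}\Big).
\end{equation}

\section{Particles and the proofs of Theorems \ref{particles} and \ref{weyl}}\label{sec:particles}

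We write $X=O_*(Y)$ if for every $\delta>0$ there are $B,c>0$ such that
\[
|X|\le e^{\delta\beta}Y\qquad\text{for all large $L$ and }B\log L\le\beta\le cL,
\]
uniformly in any further variables. Every fixed power of $L$ is $O_*(1)$. The Laplace transform of a measure $\nu$ is denoted by $\widehat\nu(\beta):=\int e^{-\beta E}d\nu(E)$, and the unit mass at $E$ by $\dirac_E$. For $p\in P_L$ put
\[
\nu_{L,p}:=\sum_{j\ge1,\ p_j(L)=p}\dirac_{\Delta_j(L)},\qquad\text{so that}\qquad
\widehat\nu_{L,p}(\beta)=\frac1L\int_0^LR(L;x,\beta)e^{-ipx}dx.
\]

\subsection{Fourier coefficients}
When $\beta$ is small compared with $L$, these Fourier coefficients are determined by $f$. Let $c_n(\ell)$ denote the Ramanujan sum.

\begin{proposition}\label{fourier}
For every $S>0$ there is $n_0$ such that, with $r=\sqrt{y^2+n^2\beta^2}$,
\[
\widehat\nu_{L,p}(\beta)=\sum_{n=1}^{n_0}\frac{c_n\big(\frac{pL}{2\pi}\big)}{nL}\int_\R\Big(e^{L\beta f(r)/r}-1\Big)e^{-ipy/n}dy+O_*\big(e^{-S\beta}\big).
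\]
\end{proposition}

\begin{proof}
We use Proposition \ref{apriori} with $\gamma=m/2$. Let $B\log L\le\beta\le cL$, with $B$ large and $c$ small. Every non-real $w\in\Lambda$ satisfies $|w|\ge\beta$, and hence $F(w)\le Le^{-\gamma|w|}\le1$. Thus, for any $H\ge\beta$,
\begin{equation}\label{far}
\sum_{w\in\Lambda\setminus\R,\ |w|\ge H}\big(e^{F(w)}-1\big)=O\big(Le^{-\gamma H/2}\big).
\end{equation}

A shortest nonzero vector $w_1$ satisfies $|w_1|^2\le2A<L^2$, so we may take $\operatorname{Im}w_1>0$. Put $H:=A/|w_1|\ge\beta/\sqrt{2c}$. Every vector outside $\Z w_1$ has length at least $H$. Also $|R_{w_1}|\le e^{-\gamma H}$ and $F(L)\le\beta e^{-\gamma L}$. Comparing \eqref{channel} for $w=L$ and $w=w_1$, and using \eqref{far}, we obtain
\[
R(L;x,\beta)=\sum_{\substack{w\text{ primitive}\\ \operatorname{Im}w>0}}\big(e^{F(w)}-1\big)+O_*\big(e^{-S\beta}\big).
\]
Here $w=nv+\ell L$, with $n\ge1$ and $\gcd(n,\ell)=1$. By \eqref{far}, we may drop the terms with $n>n_0$. Now multiply by $e^{-ipx}/L$ and integrate over $[0,L]$. The sum over $\ell$ in a fixed class modulo $n$ unfolds the integral to $\R$. Substituting $y=nx+\ell L$ gives the factor $e^{ip\ell L/n}/n$, and summing over the classes gives the claim.
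\end{proof}

\subsection{The masses}
Take $p=0$ and $S=2m$ in Proposition \ref{fourier}. By Proposition \ref{apriori}, only the linear part of the term $n=1$ survives. Thus
\begin{equation}\label{G}
\widehat\nu_{L,0}(\beta)=G(\beta)+O_*\big(e^{-2m\beta}\big),\qquad G(\beta):=\beta\int_\R\frac{f\big(\sqrt{y^2+\beta^2}\big)}{\sqrt{y^2+\beta^2}}\,dy.
\end{equation}
The function $G$ does not depend on $L$. We may therefore apply Lemma \ref{tauber}(b) to $\nu_{L,0}-\nu_{L',0}$, uniformly for $L\le L'\le2L$. Summing over dyadic ranges, we find a positive Radon measure $\nu$ on $(-\infty,2m)$ with
\begin{equation}\label{limit}
\int\varphi\,d\nu_{L,0}=\int\varphi\,d\nu+O\big(L^{-N}\big)
\end{equation}
for all $\varphi\in C_c^\infty(-\infty,2m)$ and all $N$. If the endpoints of a compact interval are not atoms of $\nu$, then its measure is a limit of integers. Hence $\nu=\sum_k\dirac_{m_k}$, where the $m_k$ lie in $[m,2m)$ and do not accumulate below $2m$. This defines the masses. That $m_1$ exists and equals $m$ is shown in Subsection \ref{dispersion}.

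From now on, $M\in(m,2m)$ denotes a number that is not a mass. Apply \eqref{limit} to non-negative functions supported near $m_k$ and equal to $(E-m_k)^2$ close to $m_k$. This shows that the levels of momentum zero below $M$ are $m_k+O(L^{-N})$ for every $N$. By \eqref{tail} and \eqref{G},
\[
G(\beta)=\sum_{m_k<M}e^{-\beta m_k}+O\big(\beta L^{-N}\big)+O_*\big(e^{-M\beta}\big).
\]
Given $\delta>0$, take $B$ from the definition of $O_*$, and choose $L=e^{\beta/B}$ and $N=BM$. Then, as $\beta\to\infty$,
\begin{equation}\label{Gasym}
G(\beta)=\sum_{m_k<M}e^{-\beta m_k}+O\big(e^{-(M-\delta)\beta}\big).
\end{equation}

\subsection{The Bessel expansion of the vacuum energy}
We next invert the Abel transform in \eqref{G}. Let $\lambda^M$ be the sum, over $m_k<M$, of the images of $\frac{dp}{2\pi}$ under $\omega_k$. By \eqref{bessel}, its Laplace transform is
\[
f_M(z):=\sum_{m_k<M}\frac{m_k}{\pi}K_1(m_kz).
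\]
Put $\nu_L:=\sum_p\nu_{L,p}$, and define the signed measure
\[
\lambda_L:=\frac1L\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\nu_L^{*n}.
\]
For large $L$, this sum is locally finite and supported in $[m/2,\infty)$. For $\beta\ge B\log L$ we have $\widehat\lambda_L(\beta)=L^{-1}\log(1+R(L,\beta))$ and $\int e^{-\beta E}d|\lambda_L|\le2R(L,\beta)$. Moreover,
\begin{equation}\label{lambda}
\big|\widehat\lambda_L(\beta)-f(\beta)\big|\le2e^{-\frac m2\max(L,\beta)}\qquad(\beta\ge B\log L).
\end{equation}
For $\beta\le L$ this follows from \eqref{nelson} and Proposition \ref{apriori}. For $\beta\ge L$ that proposition bounds the two terms separately.

\begin{proposition}\label{analytic}
Fix $M'\in(m,M)$ and $C>1$. For large $\beta$, the function $\widetilde f:=\widehat\lambda_{\beta^3}$ is holomorphic near $\Omega:=\{z:\operatorname{Re}z\ge\beta/C,\ |z|\le C\beta\}$, and
\[
\widetilde f(z)=f_M(z)+O\big(e^{-M'\operatorname{Re}z}\big)\ \text{ on }\Omega,\qquad
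\widetilde f=f+O\big(e^{-m\beta^3/2}\big)\ \text{ on }\Omega\cap\R.
\]
In particular, $f(\beta)=f_M(\beta)+O(e^{-M'\beta})$.
\end{proposition}

\begin{proof}
Let $\psi:=f-f_M$. By \eqref{bessel} and \eqref{Gasym}, for every $\delta>0$,
\[
\int_\R\frac{\psi\big(\sqrt{y^2+t^2}\big)}{\sqrt{y^2+t^2}}\,dy=O\big(e^{-(M-\delta)t}\big).
\]
Replace $t$ by $\sqrt{t^2+y'^2}$ and integrate over $y'\in\R$. In polar coordinates, the left side becomes $2\pi\int_t^\infty\psi$. Thus $\int_t^\infty\psi=O(e^{-(M-2\delta)t})$.

The measure $E^{-1}(\lambda_L-\lambda^M)$ has Laplace transform $\int_\beta^\infty(\widehat\lambda_L-f_M)$. By \eqref{lambda}, this is $O_*(e^{-M\beta})$. Lemma \ref{tauber}(a) and Cauchy's estimate for the derivative now give
\[
\widehat\lambda_L(z)-f_M(z)=O\big(e^{-M'\operatorname{Re}z}\big)\qquad\big(\operatorname{Re}z\ge B\log L+1,\ |z|\le\sqrt L-1\big)
\]
for some $B$. For $L=\beta^3$ this region contains $\Omega$. The second estimate is \eqref{lambda}.
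\end{proof}

\subsection{The dispersion relation}\label{dispersion}

\begin{proposition}\label{allp}
For every $S>0$, uniformly in $p\in P_L$,
\[
\widehat\nu_{L,p}(\beta)=\sum_{m_k<M}e^{-\beta\omega_k(p)}+O_*\Big(e^{-\beta\min\left(S,\sqrt{p^2+M^2}\right)}\Big).
\]
\end{proposition}

\begin{proof}
In Proposition \ref{fourier}, substitute $y=n\beta\sinh\theta$. The $n$-th integral becomes
\[
\int_\R r\Big(e^{L\beta f(r)/r}-1\Big)e^{-ip\beta\sinh\theta}d\theta,\qquad r=n\beta\cosh\theta.
\]
For $n=1$, subtract $L\beta f_M(r)e^{-ip\beta\sinh\theta}$ from the integrand. By \eqref{bessel}, this removes exactly the claimed main term. It remains to bound the resulting integrals.

Fix $M'\in(m,M)$, and fix $T$ with $m\cosh T\ge2S$. The range $|\theta|>T$ contributes $O_*(e^{-S\beta})$. On $[-T,T]$ we may replace $f$ by the function $\widetilde f$ of Proposition \ref{analytic}, with an error of the same size. We take $C$ so large that $r=n\beta\cosh(\theta-ia)$ lies in $\Omega$ whenever $n\le n_0$, $|\theta|\le T$, and $|a|\le\arctan(S/M')$.

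At these points $X:=L\beta\widetilde f(r)/r$ is $O(Le^{-m\operatorname{Re}r})$. In particular, $|X|\le1$ if $\beta\ge B\log L$ with $B$ large. For $n=1$ we have
\[
r(e^X-1)-L\beta f_M(r)=L\beta\big(\widetilde f(r)-f_M(r)\big)+O\big(|rX^2|\big)=O\big(L^3e^{-M'\operatorname{Re}r}\big).
\]
For $n\ge2$ we have $r(e^X-1)=O(L^2e^{-m\operatorname{Re}r})$ and $nm>M'$. In all cases, the integrand at $\theta-ia$ is therefore
\[
O\Big(L^3\exp\big({-\beta}\cosh\theta\,(M'\cos a+p\sin a)\big)\Big).
\]

Suppose that $p\ge0$, and put $\alpha:=\arctan(\min(p,S)/M')$. Move the contour to $[-T,T]-i\alpha$. For $0\le a\le\alpha$ we have $M'\cos a+p\sin a\ge M'$, so the vertical sides contribute $O_*(e^{-S\beta})$. At $a=\alpha$ this expression is at least $\min(S,\sqrt{p^2+M'^2})$. Since $M'$ is arbitrarily close to $M$, the claim follows. For $p<0$ we move the contour upwards instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{particles}]
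Let $p_L\to p$, where we allow $|p|=\infty$. By Proposition \ref{allp} and Lemma \ref{tauber}(b), the measures
\[
\nu_{L,p_L}-\sum_{m_k<M}\dirac_{\omega_k(p_L)}
\]
tend to zero against smooth functions with compact support below $\min(S,\sqrt{p^2+M^2})$. Let $S\to\infty$ and $M\to2m$. Since $\nu_{L,p_L}$ is positive, the convergence extends to continuous test functions. This proves both limit statements.

Finally, choose a sequence along which $\Delta_1(L)\to m$. By what we have just shown, the momenta $p_1(L)$ are bounded, and $m=\omega_k(p)$ for some $k$ and some limit point $p$. Since $m_k\ge m$, we get $m_1=m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{converse}]
The product is a massive partition function with $\inf u\le m\le u(0)$. Fix $p\in\R$, and let $L\to\infty$ through values with $p\in P_L$. Since $u(p)$ is a level of momentum $p$, Theorem \ref{particles} gives $u(p)\ge\sqrt{p^2+m^2}$. This holds for all $p$. By the triangle inequality, every level $u(q_1)+\dots+u(q_n)$ with $n\ge2$ and $\sum q_i=p$ is then at least $\sqrt{p^2+4m^2}$. The level that tends to $\sqrt{p^2+m^2}$ must therefore be $u(p)$.

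Thus $Z$ is the exponential of \eqref{free}, with $a=m$, times a factor $e^{-\beta d(L)}$. Symmetry gives $\beta d(L)=Ld(\beta)$, so this factor is $e^{-\eps A}$.
\end{proof}

\subsection{Higher energies}

\begin{proof}[Proof of Theorem \ref{weyl}]
Fix $n$, and let $L\le L'\le2L$. By \eqref{lambda}, the Laplace transform of $\lambda_L^{*n}-\lambda_{L'}^{*n}$ is $O_*(e^{-S\beta})$ for every $S$. By Lemma \ref{tauber}(b) and dyadic summation, $\lambda_L^{*n}$ converges as a distribution, with error $O(L^{-N})$ on each test function. Let $\rho:=\lim\lambda_L$, which is supported in $[m,\infty)$. Convolution is sequentially continuous on distributions supported in $[0,\infty)$, so $\lambda_L^{*n}\to\rho^{*n}$. The expansion now follows from the locally finite identity
\[
\nu_L=\sum_{n\ge1}\frac{L^n}{n!}\lambda_L^{*n}.
\]

If two partition functions have the same $E_0$, then the same lemma applies to the difference of their measures $\lambda_L$, so they have the same $\rho$. By Proposition \ref{analytic} it also applies to $\lambda_L-\lambda^M$, so $\rho=\lambda^M$ below $M$.

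Below $(n+1)m$, all convolution powers higher than $\rho^{*n}$ vanish, and $\rho^{*n}$ involves only the restriction of $\rho$ to $(-\infty,2m)$. It is thus an absolutely continuous measure there. Approximating the indicator function of $[0,E]$ from above and below gives the last claim.
\end{proof}

\section{The hexagonal torus and the proofs of Theorems \ref{universal} and \ref{luscher}}\label{hexagonal}

We keep $M\in(m,2m)$, not a mass, and put $F^0(w):=Af_M(|w|)/|w|$. By \eqref{poisson},
\[
R^0(L;x,\beta):=\sum_{m_k<M}\sum_{p\in P_L}e^{-\beta\omega_k(p)+ipx}=\sum_{n\in\Z}F^0(v+nL).
\]
We study the error $D:=R-R^0$. Call $b>0$ \emph{admissible} if, for every fixed $T$,
\[
\sup\big\{|D(L;x,\beta)|:\ x\in\R,\ |\beta-bL|\le T\big\}\le e^{-MbL+o(L)}.
\]

\subsection{Two ways of transporting the error}
The first way keeps the spatial cycle and lengthens the torus. It uses that each momentum carries only boundedly many low levels. Put
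\[
Q_p(\beta):=\sum_{\substack{j\ge1,\ p_j(L)=p\\ \Delta_j(L)<M}}e^{-\beta\Delta_j(L)}-\sum_{\omega_k(p)<M}e^{-\beta\omega_k(p)}.
\]

\begin{lemma}\label{lengthen}
Let $b$ be admissible. For fixed $T$ we have, uniformly in $p\in P_L$,
\begin{equation}\label{Qsmall}
|Q_p(\beta)|\le e^{-MbL+o(L)}\qquad(|\beta-bL|\le T).
\end{equation}
Moreover, for every $\delta>0$ and all large $L$,
\begin{equation}\label{Dlong}
|D(L;x,\beta)|\le e^{-(m-\delta)\beta-(M-m)bL}\qquad(x\in\R,\ \beta\ge bL).
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{particles} along subsequences. It shows that there is $n$ such that, for large $L$, each $Q_p$ has at most $n$ terms, and $Q_p=0$ for $|p|>2m$. By \eqref{tail} and the analogous bound for $R^0$, there is $C$ with
\begin{equation}\label{split}
D(L;x,\beta)=\sum_{p\in P_L,\ |p|\le2m}Q_p(\beta)e^{ipx}+O\big(L^Ce^{-M\beta}\big)\qquad(\beta\ge B\log L).
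\end{equation}
Taking Fourier coefficients gives \eqref{Qsmall}.

For large $L$, all exponents in $Q_p$ are at least $m-\delta/2$. Thus Lemma \ref{turan} gives, for $\beta\ge bL$,
\[
|Q_p(\beta)|\le\beta^ne^{-(m-\delta/2)(\beta-bL)}e^{-MbL+o(L)}.
\]
Inserting this into \eqref{split} proves \eqref{Dlong}.
\end{proof}

The second way keeps the torus and changes the spatial cycle.

\begin{lemma}\label{swap}
Fix $0<b<\frac{\sqrt3}{2}$ and $T>0$. For $|x|\le L/2$ and $|\beta-bL|\le T$, with $r$ and $h$ as in \eqref{S}, we have uniformly
\[
\Big|D(L;x,\beta)-D\Big(r;-\frac{Lx}{r},h\Big)\Big|\le e^{-MbL+o(L)}.
\]
\end{lemma}

\begin{proof}
For large $L$ we have $\beta\le\frac{\sqrt3}{2}L$. Hence $\beta\le r\le L$, and so $h\ge\beta$. Write $\equiv$ for equality up to $e^{-MbL+o(L)}$. By Proposition \ref{apriori}, both $R(L,\beta)^2$ and $R(r,h)^2$ are $\equiv0$. Taking logarithms in \eqref{S}, whose two sides are close to $1$, gives
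\[
F(L)+R(L;x,\beta)\equiv F(v)+R(r;-Lx/r,h).
\]
By Proposition \ref{analytic}, we may replace $F$ by $F^0$ here. On the other hand,
\begin{multline*}
F^0(L)+R^0(L;x,\beta)-F^0(v)-R^0(r;-Lx/r,h)\\
=\sum_{|n|\ge2}\big(F^0(v+nL)-F^0(L+nv)\big),
\end{multline*}
since the terms for $L$, $v$, and $v\pm L$ cancel. For $|n|\ge2$ we have $|L+nv|\ge2\beta$ and $|v+nL|^2\ge\frac94L^2+\beta^2\ge4\beta^2$. The last sum is therefore $\equiv0$. Subtracting the two relations proves the lemma.
\end{proof}

\subsection{The iteration}

\begin{proposition}\label{iteration}
Every $b\in(0,\frac{\sqrt3}{2})$ is admissible.
\end{proposition}

\begin{proof}
Put $\sigma_b:=\sqrt{b^2+1/4}<1$. By periodicity we may assume that $|x|\le L/2$. In Lemma \ref{swap}, write $r=\sigma L$. Then $b-o(1)\le\sigma\le\sigma_b+o(1)$ and $h=bL/\sigma+O(1)$.

Proposition \ref{apriori} and the definition of $R^0$ give $|D(r;\cdot,h)|\le e^{-mh+o(L)}$. By Lemma \ref{swap}, $b$ is thus admissible if $\sigma_b\le m/M$. Since $m/M>\frac12$, this covers all small $b$.

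Now suppose that some $b_0\le b$ is admissible. For large $L$ we have $h/r\ge b_0$, because $\sigma_b<1$. Hence \eqref{Dlong} gives
\[
|D(r;\cdot,h)|\le\exp\Big({-L}\Big(\frac{mb}{\sigma}+(M-m)b_0\sigma\Big)+o(L)\Big).
\]
As $mb\ge(M-m)b_0$, the inner bracket is decreasing for $\sigma\in(0,1]$. By Lemma \ref{swap}, $b$ is admissible if the value of this bracket at $\sigma_b$ is at least $Mb$. This condition reads
\[
b_0\ge b\,\vartheta(b),\qquad\vartheta(b):=\frac{M\sigma_b-m}{(M-m)\sigma_b^2}.
\]
The function $\vartheta$ is continuous, and
\[
1-\vartheta(b)=\frac{(1-\sigma_b)\big(m-(M-m)\sigma_b\big)}{(M-m)\sigma_b^2}>0.
\]

Let $b_*>0$ be the supremum of those $b$ for which all numbers in $(0,b)$ are admissible. Suppose that $b_*<\frac{\sqrt3}{2}$. For all $b\ge b_*$ close enough to $b_*$ we have $b\,\vartheta(b)<b_*$. We can then choose a suitable $b_0<b_*$, so these $b$ are admissible. This contradicts the definition of $b_*$.
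\end{proof}

\begin{remark}
The gain $1-\vartheta(b)$ vanishes when $\sigma_b=1$, that is, when $\tau=\frac12+ib$ reaches the corner of the fundamental domain. Below this height, $\tau\mapsto-1/\tau$ increases $\tau_2$ for every $|\tau_1|\le\frac12$.
\end{remark}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{universal}]
The lattice has shortest vector of length $L$. A mass $m_k\ge M$ therefore contributes $O(e^{-ML})$ to \eqref{casimir} and $O(Ae^{-ML})$ to \eqref{logZ}. So it suffices to treat numbers $M$ close to $2m$ that are not masses, with $e^{-ML}$ replaced by $e^{-M'L}$ for arbitrary $M'<M$. Then \eqref{casimir} is Proposition \ref{analytic}.

Since $\beta=L\tau_2\ge\frac{\sqrt3}{2}L$, Propositions \ref{apriori} and \ref{analytic} give
\[
\log Z=F(L)+\log(1+R)=F^0(L)+R^0+D+O\big(Ae^{-M'L}+e^{-2(m-\delta)\beta}\big).
\]
By \eqref{free}, $F^0(L)+R^0$ differs from the sum of Kronecker--Eisenstein series in \eqref{logZ} by $O(Ae^{-2mL}+Le^{-2m\beta})$. These errors are acceptable because $2\beta\ge\beta+\frac{\sqrt3}{2}L$. Finally, $D$ is bounded by \eqref{Dlong}, where Proposition \ref{iteration} lets us take $(M-m)b$ arbitrarily close to $\frac{\sqrt3}{2}m$.
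\end{proof}

\begin{proof}[Proof of Theorem \ref{luscher}]
Choose $M\in(\omega_k(p),2m)$ different from all $m_l$ and all $\omega_l(p)$, and let $0<b<\frac{\sqrt3}{2}$. Put $\omega:=\omega_k(p_L)$. By Theorem \ref{particles}, the exponents of $Q_{p_L}$ are $\omega$, the levels $\Delta^{(i)}$, and boundedly many numbers $E'$ that stay at a positive distance from $\omega$. For $a\in\{1,2\}$ define
\[
g_a(E):=e^{-bL(E-\omega)}\big(e^{-E}-e^{-\omega}\big)^a\prod_{E'}\big(e^{-E}-e^{-E'}\big).
\]
This vanishes at $\omega$ and at each $E'$. Expanding in powers of $e^{-E}$, we see that $e^{-bL\omega}\sum_ig_a(\Delta^{(i)})$ is a linear combination of boundedly many values $Q_{p_L}(bL),Q_{p_L}(bL+1),\dots$, with bounded coefficients. By Proposition \ref{iteration} and \eqref{Qsmall},
\begin{equation}\label{filter}
\Big|\sum_{i=1}^sg_a\big(\Delta^{(i)}\big)\Big|\le e^{-(M-\omega)bL+o(L)}.
\end{equation}

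For $a=2$ all terms have the same sign. Since $\Delta^{(i)}-\omega\to0$, the $i$-th term has absolute value at least $e^{-o(L)}(\Delta^{(i)}-\omega)^2$. Thus $\sum_i(\Delta^{(i)}-\omega)^2$ obeys the bound \eqref{filter}. In particular, $|\Delta^{(i)}-\omega|\le1/L$ for large $L$. In this range,
\[
g_1(E)=g_1'(\omega)(E-\omega)+O\big(L^2(E-\omega)^2\big),
\]
and $|g_1'(\omega)|$ is bounded away from zero. The case $a=1$ now gives the same bound for $\sum_i(\Delta^{(i)}-\omega)$. Letting $M\to2m$ and $b\to\frac{\sqrt3}{2}$ finishes the proof.
\end{proof}

\section{Comparison to physics literature}\label{compare}

\subsection{Finite-size corrections}
Formula \eqref{casimir} is familiar in physics. It is usually derived from an assumed particle spectrum, by means of the dilute gas expansion of Dashen, Ma, and Bernstein \cite{DMB} or the thermodynamic Bethe ansatz \cite{Za}. Kostov \cite{Ko} proposed a description of the whole torus partition function of an integrable model in terms of its scattering data. We argue in the opposite direction and obtain the particles from the partition function. From the viewpoint of \cite{DMB}, the part of $\rho$ above $2m$ should encode the scattering phases.

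In \cite{KM,Lu}, the constant $\frac{\sqrt3}{2}$ comes from a pole of the forward scattering amplitude. The term of order $e^{-\frac{\sqrt3}{2}mL}$ found there is present when the lightest particle has a cubic self-coupling, as in the Ising model in a magnetic field \cite{XZ}. We therefore expect the exponent for the lightest mass in Theorem \ref{luscher} to be optimal, but we do not prove a matching lower bound. For heavier or moving particles, and for individual members of a degenerate multiplet, our exponents are smaller than the predicted ones.

\subsection{Existence of particles}
In axiomatic field theory a gap does not imply the existence of particles, as generalized free fields show. Haag and Swieca \cite{HS} proposed to exclude such examples by counting states. In our setting they are excluded by the integer multiplicities in (ii). Indeed, average \eqref{free} over a compact interval of masses and exponentiate. The result satisfies Definition \ref{def} with the sum in (ii) replaced by a positive measure, and it has no isolated mass.

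Isolated masses have been established for particular models. Examples are weakly coupled $P(\phi)_2$ \cite{GJS} and, recently, the spin field of the $O(3)$ model \cite{OA}. Theorem \ref{particles} is independent of the model and describes the whole finite-volume spectrum below threshold, but it takes the gap as a hypothesis.

The symmetry of $Z(L,\beta)$ is known as Nelson's symmetry, and its use for the vacuum energy goes back to \cite{Gu,GRS}. Bounding the excited states in one channel by the vacuum in the other is the method of \cite{HKS} in the conformal case. An exchange of space and time also underlies OpenAI's recent proof of the Haldane gap; see \cite{Gr} for an account. That method produces a gap from a finite-size estimate, whereas ours starts from the gap.

\section{Outlook}
It would be interesting to resolve the individual two-particle levels. One might hope to derive the Bethe--Yang equations and crossing symmetry from Definition \ref{def}. Allowing twists by a $U(1)$ symmetry should give charged particles and the full massive Maass--Jacobi form $\mathcal E_{1,\mu}(z;\tau)$ of \cite{BBG}, while allowing several vacua should give kinks. In higher dimensions, our proof of Proposition \ref{apriori} does not apply, because the spatial volume grows faster than $L$. We do not know whether a gap alone suffices there.

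\appendix
\section{Two lemmas on Laplace transforms}\label{app}

The first lemma is a Phragm\'en--Lindel\"of argument on a bounded region. The parameter $L$ may be restricted to a sequence. The conclusions are uniform in any further variables in which the hypotheses are uniform.

\begin{lemma}\label{tauber}
Let $M,\gamma>0$, and let $\eta_L$ be signed Radon measures on $[0,\infty)$ with
\[
\int e^{-\beta E}d|\eta_L|(E)=O_*\big(e^{-\gamma\beta}\big),\qquad\widehat\eta_L(\beta)=O_*\big(e^{-M\beta}\big).
\]
\begin{itemize}
\item[(a)] For every $M'\in(0,M)$ there is $B$ such that, for large $L$, we have $|\widehat\eta_L(z)|\le e^{-M'\operatorname{Re}z}$ whenever $\operatorname{Re}z\ge B\log L$ and $|z|\le\sqrt L$.
\item[(b)] For all $\varphi\in C_c^\infty(-\infty,M)$ and $N>0$, we have $\int\varphi\,d\eta_L=O(L^{-N})$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $M''\in(M',M)$. There are $t=B_0\log L$ and $\varrho=cL$ such that $|\widehat\eta_L|\le1$ on $\operatorname{Re}z\ge t$, and $|\widehat\eta_L(\beta)|\le e^{-M''\beta}$ on $[t,t+\varrho]$. The function $g(w):=e^{M''w}\widehat\eta_L(t+w)$ is bounded by $1$ on the imaginary axis and on $[0,\varrho]$. It is bounded by $e^{M''\varrho}$ on the right half of the circle $|w|=\varrho$.

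The map $w\mapsto(w/\varrho)^2$ sends each of the two quarter discs to a half disc. So the harmonic measure of the arc, seen from $w$, is $O(|w|^2/\varrho^2)$. The two-constants theorem gives $\log|g(w)|\le C|w|^2/\varrho$, which is bounded for $|w|\le\sqrt L$. Thus $\widehat\eta_L(z)=O(e^{-M''(\operatorname{Re}z-t)})$ for $\operatorname{Re}z\ge t$ and $|z|\le\sqrt L$. This gives (a) for large $B$.

(b) Choose $0<M_0<M'<M$ such that $\varphi$ is supported below $M_0$. Put $\Phi(z):=\int\varphi(E)e^{zE}dE$, so that $\Phi(z)=O(e^{M_0\operatorname{Re}z}|z|^{-n})$ on $\operatorname{Re}z>0$ for every $n$. For $b=B'\log L$ with $B'\ge\max(B,B_0)$, Fourier inversion gives
\[
\int\varphi\,d\eta_L=\frac1{2\pi}\int_\R\Phi(b+iy)\,\widehat\eta_L(b+iy)\,dy.
\]
By (a), the range $|y|\le\frac12\sqrt L$ contributes $O(L^{-B'(M'-M_0)})$. The rest contributes $O(L^{B'M_0-(n-1)/2})$. Choose first $B'$ and then $n$ large.
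\end{proof}

The second lemma is an elementary inequality of Tur\'an type.

\begin{lemma}\label{turan}
Let $Q(\beta)=\sum_{k=1}^nd_ke^{-\beta E_k}$ with real $E_k\ge\gamma$. There is $C$, depending only on $n$ and $\gamma$, such that for $\beta\ge\beta_0$,
\[
|Q(\beta)|\le C(1+\beta-\beta_0)^{n-1}e^{-\gamma(\beta-\beta_0)}\max_{[\beta_0,\beta_0+n]}|Q|.
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta_1+\ell$, with $\beta_1\in[\beta_0,\beta_0+1)$ and $\ell$ a non-negative integer. The sequence $a_i:=e^{\gamma i}Q(\beta_1+i)$ is a linear combination of $n$ geometric sequences with ratios $z_k\in(0,1]$. It suffices to show that
\[
|a_\ell|\le(1+2\ell)^{n-1}\max_{i<n}|a_i|.
\]
This is clear for $n=1$. For $n>1$, the sequence $a_i':=a_{i+1}-z_na_i$ involves only $n-1$ ratios, and $\max_{i<n-1}|a_i'|\le2\max_{i<n}|a_i|$. Since $|a_\ell|\le|a_0|+\sum_{i<\ell}|a_i'|$, the claim follows by induction.
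\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} M. Berg, K. Bringmann, and T. Gannon, \emph{Massive deformations of Maass forms and Jacobi forms}, Commun. Number Theory Phys. \textbf{15} (2021); arXiv:1910.02745.

\bibitem{BP} M. Berg and D. Persson, \emph{Massive theta lifts}, arXiv:2212.11957.

\bibitem{Ca} J. Cardy, \emph{Operator content of two-dimensional conformally invariant theories}, Nucl. Phys. B \textbf{270} (1986), 186--204.

\bibitem{DMB} R. Dashen, S.-K. Ma, and H. Bernstein, \emph{S-matrix formulation of statistical mechanics}, Phys. Rev. \textbf{187} (1969), 345--370.

\bibitem{DMW} M. Downing, S. Murthy, and G. Watts, \emph{Modular symmetry of massive free fermions}, arXiv:2302.01251.

\bibitem{Ba} A. Erd\'elyi et al., \emph{Tables of integral transforms}, Vol. I, McGraw-Hill, 1954.

\bibitem{GJS} J. Glimm, A. Jaffe, and T. Spencer, \emph{The Wightman axioms and particle structure in the $P(\phi)_2$ quantum field model}, Ann. of Math. \textbf{100} (1974), 585--632.

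\bibitem{Gr} T. Grover, \emph{Extensions of the Haldane gap proof: higher dimensions, near degeneracy, fermions and tensor-network states}, arXiv:2611.07400.

\bibitem{Gu} F. Guerra, \emph{Uniqueness of the vacuum energy density and van Hove phenomenon in the infinite-volume limit for two-dimensional self-coupled Bose fields}, Phys. Rev. Lett. \textbf{28} (1972), 1213--1215.

\bibitem{GRS} F. Guerra, L. Rosen, and B. Simon, \emph{Nelson's symmetry and the infinite volume behavior of the vacuum in $P(\phi)_2$}, Commun. Math. Phys. \textbf{27} (1972), 10--22.

\bibitem{HS} R. Haag and J. Swieca, \emph{When does a quantum field theory describe particles?}, Commun. Math. Phys. \textbf{1} (1965), 308--320.

\bibitem{HKS} T. Hartman, C. Keller, and B. Stoica, \emph{Universal spectrum of 2d conformal field theory in the large $c$ limit}, JHEP \textbf{09} (2014), 118.

\bibitem{KM} T. Klassen and E. Melzer, \emph{On the relation between scattering amplitudes and finite-size mass corrections in QFT}, Nucl. Phys. B \textbf{362} (1991), 329--388.

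\bibitem{Ko} I. Kostov, \emph{Two-dimensional massive integrable models on a torus}, arXiv:2205.03359.

\bibitem{Li} J. Lin, \emph{The Bayes principle and Segal axioms for $P(\phi)_2$, with application to periodic covers}, arXiv:2403.12804.

\bibitem{Lu} M. L\"uscher, \emph{Volume dependence of the energy spectrum in massive quantum field theories. I. Stable particle states}, Commun. Math. Phys. \textbf{104} (1986), 177--206.

\bibitem{OA} OpenAI, \emph{An isolated particle pole for the two-dimensional $O(3)$ spin field}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Pi} D. Pickrell, \emph{$P(\phi)_2$ quantum field theories and Segal's axioms}, Commun. Math. Phys. \textbf{280} (2008), 403--425.

\bibitem{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{SI} H. Saleur and C. Itzykson, \emph{Two-dimensional field theories close to criticality}, J. Stat. Phys. \textbf{48} (1987), 449--475.

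\bibitem{Ta} T. Takayanagi, \emph{Modular invariance of strings on pp-waves with RR-flux}, JHEP \textbf{12} (2002), 022.

\bibitem{XZ} H.-L. Xu and A. Zamolodchikov, \emph{Ising field theory in a magnetic field: $\varphi^3$ coupling at $T>T_c$}, arXiv:2304.07886.

\bibitem{Za} Al. Zamolodchikov, \emph{Thermodynamic Bethe ansatz in relativistic models: scaling 3-state Potts and Lee--Yang models}, Nucl. Phys. B \textbf{342} (1990), 695--720.

\end{thebibliography}

\end{document}
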